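\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cc}{\mathbb C}
\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\ep}{\varepsilon}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_t}
\DeclareMathOperator{\Cdet}{Cdet}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
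\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\id}{id}

\title{Quantum determinants: Hecke symmetries and a rank criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pak and Soskin proved that the $\bq$-Cayley determinant of a
$\bq$-right-quantum matrix has an algebraic branching program of polynomial
size. We strengthen this in two directions. First, we prove it for every Hecke
symmetry with any fixed complex parameter, roots of unity included.
Second, we determine, up to a polynomial, the branching program size of
\emph{every} linear combination of the monomials
$a_{1\sigma_1}\cdots a_{n\sigma_n}$ in the $q$-right-quantum algebra.
The answer is an explicit sum of ranks, which vanishes exactly for multiples
of the determinant. It follows, unconditionally, that the permanent of a
right-quantum matrix needs exponential size, as does every immanant other
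than the determinant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
In the free algebra, \emph{algebraic branching programs} (ABPs) are completely
understood. Nisan \cite{Nis91} showed that the smallest size of an ABP for a
homogeneous polynomial is a sum of ranks of its coefficient matrices, and
deduced that the determinant and the permanent both need exponential size.
For commuting variables no such formula is known. There the determinant is
easy, and the hardness of the permanent is a conjecture.

Pak and Soskin \cite{PS26} recently found that the determinant is already easy
in an algebra lying between these two. Fix nonzero complex numbers
$\bq=(q_{ij})_{1\le i<j\le n}$. A matrix $A=(a_{ij})$ is
\emph{$\bq$-right-quantum} ($\bq$-RQ) if, for all $i<j$,
\begin{equation}\label{eq:RQ}
\left\{
\begin{aligned}
a_{kj}a_{ki}&=q_{ij}\,a_{ki}a_{kj} &&\text{for all } k,\\
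a_{kj}a_{mi}-q_{ij}\,a_{ki}a_{mj}&=q_{km}q_{ij}\,a_{mi}a_{kj}-q_{km}\,a_{mj}a_{ki}
&&\text{for all } k<m.
\end{aligned}\right.
\end{equation}
We say $q$-RQ when all $q_{ij}=q$, and RQ when all $q_{ij}=1$. For a word $w$
with distinct letters, let $\sgn_\bq(w)$ be the product of $-q_{ij}^{-1}$ over
the pairs $i<j$ such that $j$ precedes $i$ in $w$. The main theorem of
\cite{PS26} gives an ABP of size $O(n^3)$ for the \emph{$\bq$-Cayley determinant}
\[
\Cdet_\bq(A)=\sum_{\sigma\in S_n}\sgn_\bq(\sigma)\,a_{1\sigma_1}\cdots a_{n\sigma_n}
\]
of a $\bq$-RQ matrix. Their paper ends by asking about other algebras, namely
those defined by $R$-matrices \cite[\S10.4]{PS26}, and about other polynomials,
such as immanants \cite[\S10.3]{PS26}. We take up both questions.

\subsection{Our results}
Write $L(f)$ for the smallest size of an ABP computing $f$ modulo the relations
under discussion, see \S\ref{ss:basic}.

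First, we change the algebra. Let $V=\cc^N$, $N\ge2$. A \emph{Hecke symmetry}
with parameter $t\in\cc$ is an operator $R$ on $V\otimes V$ such that
\begin{equation}\label{eq:Hecke}
R_1R_2R_1=R_2R_1R_2\qquad\text{and}\qquad (R+1)(R-t)=0,
\end{equation}
where $R_k$ acts on tensor factors $k$ and $k+1$. An $N\times N$ matrix $A$ is
\emph{$R$-right-quantum} if $A\otimes A$ preserves $E=\im(1+R)$. Such a matrix
acts on the $d$-th exterior power $E^d\subseteq V^{\otimes d}$, and $e_d(A)$
denotes the trace of this action, see \S\ref{ss:matrices}. When $E^n$ is a line,
$e_n(A)$ is the \emph{quantum determinant}.

\begin{thm}[Main theorem]\label{t:main}
Let $R$ be any Hecke symmetry on $\cc^N$ with parameter $t$, let $A$ be
$R$-right-quantum, and let $d\ge1$.
\begin{enumerate}
\item If $t$ is not a root of unity of order $2,3,\dots,d$, then
$L(e_d(A))\le (d-1)N^2+2$.
\item If $t$ is a root of unity of order $\ell\ge2$, then
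$L(e_d(A))\le 2(d-1)N^{2\ell}+2$.
\end{enumerate}
Thus, for every fixed $t\in\cc$, the quantum determinants of all Hecke
symmetries with parameter $t$ have ABPs of size polynomial in their degree and in $N$.
\end{thm}

The theorem of Pak and Soskin is the case of a diagonal symmetry with $t=1$,
see \S\ref{ss:qRQ}. Theorem~\ref{t:main} also covers the quantum groups attached
to all ordinary Belavin--Drinfeld triples of type~$A$. Part~(1) can be extracted
from known Newton identities. Part~(2) covers the cases where these identities
break down, see \S\ref{ss:back-q}.

Second, we change the polynomial. For a function $g:S_n\to\cc$, define the
\emph{weighted determinant}
\[
f_g=\sum_{\sigma\in S_n}g(\sigma)\,\sgn_\bq(\sigma)\,a_{1\sigma_1}\cdots a_{n\sigma_n}.
\]
Every linear combination of the monomials $a_{1\sigma_1}\cdots a_{n\sigma_n}$ has
this form. For $i<j$ and $K\subseteq[n]\setminus\{i,j\}$, consider the matrix
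\begin{equation}\label{eq:Delta}
\Delta_{K,i,j}[u,w]=g(u\,i\,j\,w)-g(u\,j\,i\,w),
\end{equation}
where $u$ runs over the orderings of $K$, and $w$ over the orderings of
$[n]\setminus(K\cup\{i,j\})$. Put
\[
\rho_{ij}(g)=\sum_K\rank\Delta_{K,i,j}\qquad\text{and}\qquad
\rho(g)=\sum_{i<j}\rho_{ij}(g).
\]

\begin{thm}[Rank criterion]\label{t:rank}
Let $n\ge2$, and let $g:S_n\to\cc$ be arbitrary.
\begin{enumerate}
\item For $\bq$-RQ matrices with any $\bq$, we have
$L(f_g)\ge\frac12\max_{i<j}\rho_{ij}(g)\ge\rho(g)/n^2$.
\item For $q$-RQ matrices with any $q\neq0$, we have
$L(f_g)=O\big(n^7(1+\rho(g))^9\big)$, with an absolute implied constant.
\end{enumerate}
Thus a sequence of weighted determinants of $q$-RQ matrices has ABPs of
polynomial size if and only if $\rho$ is polynomially bounded.
\end{thm}

This is an analogue of Nisan's formula for the right-quantum algebra, with the
coefficients replaced by their differences under adjacent transpositions.
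Since $\rho(g)=0$ exactly when $g$ is constant, the determinant is the case of
rank zero.

Finally, we give two applications. The first is a converse to the theorem of
Pak and Soskin, along with a smaller program. (Theirs has about $n^3$ vertices.)

\begin{cor}\label{c:dich}
Let $A$ be the generic $n\times n$ $\bq$-RQ matrix, and let $\bp=(p_{ij})$ be
any array of nonzero parameters. Then
\[
L(\Cdet_\bp(A))\le\frac{n^3-n}{3}+2\ \ \text{if }\ \bp=\bq,\qquad
L(\Cdet_\bp(A))\ge 2^{\,n-3}\ \ \text{if }\ \bp\ne\bq.
\]
\end{cor}

In particular, the permanent of RQ matrices needs exponential size. So does the
usual Cayley determinant of the antisymmetric RQ matrices ($q=-1$), whose
permanent is easy by \cite{PS26}. The second application concerns the
\emph{immanants}
$\Imm_\lambda(A)=\sum_\sigma\chi^\lambda(\sigma)\,a_{1\sigma_1}\cdots a_{n\sigma_n}$,
where $\chi^\lambda$ is an irreducible character of $S_n$.

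\begin{cor}\label{c:imm}
Let $A$ be the generic $n\times n$ RQ matrix, $n\ge52$. For every partition
$\lambda\ne(1^n)$ of $n$, we have $L(\Imm_\lambda(A))\ge2^{\lfloor n/4\rfloor-1}$.
\end{cor}

We do not prove that cubic size is optimal for the determinant itself. This and
the other limits of our results are discussed in Section~\ref{s:final}.

\section{Background}

\subsection{Quantum matrices}\label{ss:back-q}
Matrices preserving the relations of one quadratic algebra go back to
Manin \cite{Man88}, see also \cite{CFR09}. Hecke symmetries and their determinants
were studied by Gurevich \cite{Gur91}. The $R$-right-quantum matrices are the
\emph{half-quantum matrices} of Isaev and Ogievetsky \cite{IO13}, in the case
where their second $R$-matrix is the flip. The generating matrix of the
Faddeev--Reshetikhin--Takhtajan bialgebra is an example, since for that matrix
$A\otimes A$ commutes with $R$.

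Each Belavin--Drinfeld triple of type $A_{n-1}$ gives explicit operators
$\check R$ on $\cc^n\otimes\cc^n$ that satisfy the braid relation and
$(\check R-z)(\check R+z^{-1})=0$. This is a theorem of Schedler \cite{Sch00},
building on \cite{ESS00}. Then $R=-z^{-1}\check R$ satisfies \eqref{eq:Hecke}
with $t=z^{-2}$.

The closest earlier work to Theorem~\ref{t:main} is \cite{IO13}, which extends the
Newton identities of \cite{IOP98} to half-quantum matrices. Complexity is not
discussed there, but these identities can be turned into an ABP as in part~(1).
They require division by $1+t+\dots+t^{s-1}$ for all $s\le d$, so they do not
give part~(2). Our algebraic tools are standard. They are the shuffle product on
exterior powers, see \cite{Skr21} for arbitrary $t$ and \cite{Jia21} for
applications to determinants, and the braided Leibniz rule \cite{Maj93}.
We prove what we need.

\subsection{Algorithmic aspects}
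The program in \cite{PS26} adapts the clow sequences of Mahajan and
Vinay \cite{MV97}, and is justified by a combinatorial comparison of three
determinants. For commuting entries, the count $(n^3-n)/3+2$ appears in
\cite{IL17}. Ikenmeyer \cite{Ike25} built an ABP from derivatives of the
coefficients of the characteristic polynomial, without using clows. Our Laplace
systems are close to his approach in spirit, and they give a proof of the kind
requested in \cite[\S10.2]{PS26}.

\subsection{Complexity aspects}
Nisan's lower bound was extended to several other algebras by Chien and
Sinclair \cite{CS07}. Our lower bound is also an application of Nisan's rank
method. The new ingredient is a family of linear functionals that vanish on the
relations \eqref{eq:RQ} and almost factor across a given position.

For commuting entries, immanants with a bounded number of boxes outside the first
column are easy \cite{Har85}, and the known hardness results for the others are
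conditional \cite{Bur00,Cur21}. Corollary~\ref{c:imm} shows that RQ matrices behave
differently in both respects.

\section{Definitions and the setup}

\subsection{Basic notation}\label{ss:basic}
Let $[n]=\{1,\dots,n\}$. Permutations are written as words, and $s_k$ is the
transposition $(k\ \,k+1)$. Let $v_1,\dots,v_N$ be the basis of $V$. For words
$\lambda,\mu\in[N]^d$, put
\[
v_\mu=v_{\mu_1}\otimes\dots\otimes v_{\mu_d}\qquad\text{and}\qquad
a_{\lambda,\mu}=a_{\lambda_1\mu_1}\cdots a_{\lambda_d\mu_d}.
\]
The coordinates of $\xi\in V^{\otimes d}$ are denoted by $\xi_\mu$. We call the
first index of $a_{ij}$ its row.

As in \cite{PS26}, an \emph{ABP} of degree $d$ is a directed graph with levels
$0,\dots,d$, with one source on level $0$ and one sink on level $d$. Its edges join
consecutive levels and carry linear forms in the $a_{ij}$. Its \emph{size} is the
number of vertices. Its output is the sum, over all paths from the source to the
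sink, of the ordered products of the labels. This is an element of the free algebra
$\cF=\cc\langle a_{ij}\rangle$. The ABP \emph{computes} an element $f$ of a quotient
of $\cF$ if its output maps to $f$.

\subsection{Quantum matrices}\label{ss:matrices}
Let $E\subseteq V\otimes V$ be a subspace, and let $E^\perp$ be its orthogonal
complement for the standard bilinear form. Define $\cB_E$ as the quotient of $\cF$
by the relations
\begin{equation}\label{eq:rel}
\sum_{k,m,i,j}y_{km}\,x_{ij}\;a_{ki}a_{mj}=0\qquad(x\in E,\ y\in E^\perp).
\end{equation}
Inside $V^{\otimes d}$, put $E_k=V^{\otimes(k-1)}\otimes E\otimes V^{\otimes(d-k-1)}$,
and define $E_k^\perp$ in the same way. The \emph{exterior powers} are
\[
E^0=\cc,\qquad E^1=V,\qquad E^d=E_1\cap\dots\cap E_{d-1}\quad(d\ge2).
\]
Note that $E^{a+b}\subseteq E^a\otimes E^b$. Define
$A^{\otimes d}v_\mu=\sum_\lambda v_\lambda\otimes a_{\lambda,\mu}$. By \eqref{eq:rel},
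this map sends $E_k$ into $E_k\otimes\cB_E$ for every $k$. It therefore restricts to
a map $A^{(d)}:E^d\to E^d\otimes\cB_E$, which we view as a square matrix over $\cB_E$.
For $X\in\End(E^d)$, put
\[
\langle X\rangle=\tr\big(A^{(d)}X\big)\in\cB_E,\qquad\text{and let}\qquad
e_d(A)=\langle\id_{E^d}\rangle.
\]
For $d\geq1$, the \emph{contractions} $\partial_i:E^d\to E^{d-1}$ are defined by
$\eta=\sum_iv_i\otimes\partial_i\eta$. They act by zero on $E^0$.

\subsection{The $\bq$-right-quantum case}\label{ss:qRQ}
Let $N=n$, $q_{ii}=1$ and $q_{ji}=q_{ij}^{-1}$. The operator
$R\,v_{ij}=-q_{ij}^{-1}v_{ji}$ is a Hecke symmetry with $t=1$. Here $E$ is spanned by
the vectors $v_{ij}-q_{ij}^{-1}v_{ji}$ with $i<j$, while $E^\perp$ is spanned by the
vectors $v_{kk}$ and $v_{km}+q_{km}v_{mk}$ with $k<m$. So \eqref{eq:rel} becomes
exactly \eqref{eq:RQ}.

A tensor lies in $E^d$ if and only if its coordinates vanish on words with a repeated
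letter, and are multiplied by $-q_{ij}^{-1}$ when adjacent letters $ij$, $i<j$, are
replaced by $ji$. Hence $E^d$ has the basis
\[
\ep_I=\sum_{w\text{ an ordering of }I}\sgn_\bq(w)\,v_w\qquad(I\subseteq[n],\ |I|=d).
\]
We have $A^{\otimes n}\ep_{[n]}=\ep_{[n]}\otimes e_n(A)$. The coefficient of
$v_{12\dots n}$ in this equation gives $e_n(A)=\Cdet_\bq(A)$.

\subsection{Chains}
Let $J\subseteq J'\subseteq[n]$. A \emph{chain} from $J$ to $J'$ is an ordering $\gamma$
of $J'\setminus J$. It \emph{visits} the sets $J\cup\{\gamma_1,\dots,\gamma_k\}$ for
$0\le k\le|J'\setminus J|$. It \emph{avoids} a family of sets if it visits none of them.
A \emph{flip} exchanges two adjacent letters of a chain. Permutations are the chains from
$\varnothing$ to $[n]$.

\section{Proof outline}

\subsection{Laplace systems}
Our programs for determinants perform Laplace expansion one row at a time. The task is to
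keep the linear combinations of minors that arise inside a small space.

\begin{Def}
A \emph{Laplace system} of degree $d$ is a sequence of subspaces
$\cU_s\subseteq\End(E^s)$, $0\le s\le d$, with $\cU_0=\cc$ and $\id\in\cU_d$, satisfying
the following condition. For $1\le s\le d$, the space $\cU_s$ is spanned by operators
$G\partial_i$, where $G:E^{s-1}\to E^s$ is linear and $\partial_jG\in\cU_{s-1}$ for all $j$.
\end{Def}

\begin{lemma}[Laplace lemma]\label{l:laplace}
For every Laplace system of degree $d$, we have
$L(e_d(A))\le2+\sum_{s=1}^{d-1}\dim\cU_s$ in $\cB_E$.
\end{lemma}

We construct two Laplace systems. Below, $\gauss{s}{a}$ is the Gaussian binomial coefficient.

\begin{lemma}\label{l:qsys}
In the $\bq$-RQ case, there is a Laplace system of degree $n$ with
$\sum_{s=1}^{n-1}\dim\cU_s\le(n^3-n)/3$.
\end{lemma}

\begin{lemma}\label{l:hsys}
Let $E=\im(1+R)$ for a Hecke symmetry $R$, and let $r\ge1$. Suppose that for every
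$1\le s\le d$ there is an integer $a$ with $1\le a\le\min(r,s)$ and $\gauss{s}{a}\ne0$.
Then there is a Laplace system of degree $d$ with $\dim\cU_s\le N^2+N^4+\dots+N^{2r}$
for all $s$.
\end{lemma}

\subsection{Proof of Main Theorem~\ref{t:main}}
In case (1) we have $\gauss{s}{1}=1+t+\dots+t^{s-1}\ne0$ for all $s\le d$. So
Lemmas~\ref{l:laplace} and~\ref{l:hsys} apply with $r=1$.

In case (2) we take $r=\ell$. If $\ell\nmid s$, then $\gauss{s}{1}\ne0$. If $s=c\ell$, then
\[
\sum_a t^{\binom a2}\gauss{s}{a}z^a=\prod_{i=0}^{s-1}(1+t^iz)=\big(1-(-z)^\ell\big)^c .
\]
The coefficient of $z^\ell$ is $\pm c$, so $\gauss{s}{\ell}\ne0$. It remains to note that
$N^2+\dots+N^{2\ell}\le2N^{2\ell}$. \qed

\subsection{Two lemmas for the rank criterion}\label{ss:two}
The lower bound in Theorem~\ref{t:rank} is proved directly. For the upper bound, we view $g$ as
a function on chains that is unchanged by flips, except near a few exceptional sets. We would
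like to cut each chain at the exceptional sets and sum the pieces in between using determinants.
However, two pieces with the same endpoints may both avoid the exceptional sets and still not be
connected by flips that avoid them. The next lemma repairs this at polynomial cost.

\begin{lemma}[Flip lemma]\label{l:flip}
For every family $\cS$ of subsets of $[n]$, there is a family $\cC\supseteq\cS$ with
$|\cC|\le|\cS|^{\log_23}$ and the following property. Any two chains that have the same endpoints
and avoid $\cC$ are connected by a sequence of flips in which every chain avoids $\cS$.
\end{lemma}

We also need to bound the information passed from one piece to the next. For an ordering $u$ of
$J$, let $g_u(w)=g(uw)$, a function on the orderings $w$ of $[n]\setminus J$. Let $\cH_J$ be the
span of these functions.

\begin{lemma}[Memory lemma]\label{l:memory}
For every $J\subseteq[n]$, we have $\dim\cH_J\le1+\rho(g)$.
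\end{lemma}

\subsection{Structure of the paper}
Lemmas~\ref{l:laplace}, \ref{l:qsys} and~\ref{l:hsys} are proved in Sections~\ref{s:laplace},
\ref{s:q} and~\ref{s:hecke}, respectively. Section~\ref{s:lower} contains the lower bound in
Theorem~\ref{t:rank} and both corollaries. In Section~\ref{s:upper} we prove Lemmas~\ref{l:flip}
and~\ref{l:memory}, and then the upper bound. Sections~\ref{s:lower} and~\ref{s:upper} do not use
Section~\ref{s:hecke}.

\section{Proof of Laplace Lemma~\ref{l:laplace}}\label{s:laplace}

Separating the first letter of each monomial in $A^{\otimes s}$ gives
\[
\partial_i\,A^{(s)}=\sum_j a_{ij}\,A^{(s-1)}\,\partial_j .
\]
We have $\tr(XY)=\tr(YX)$ whenever one of the two matrices has scalar entries. So for every linear
map $G:E^{s-1}\to E^s$,
\begin{equation}\label{eq:laplace}
\langle G\partial_i\rangle=\tr\big(\partial_iA^{(s)}G\big)=\sum_ja_{ij}\,\langle\partial_jG\rangle .
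\end{equation}
Choose a basis of each $\cU_s$ with $s<d$, taking $1$ as the basis of $\cU_0$. By
\eqref{eq:laplace} and linearity, every $X\in\cU_s$ with $s\ge1$ satisfies
$\langle X\rangle=\sum_Yh_{XY}\langle Y\rangle$. Here $Y$ runs over the basis of $\cU_{s-1}$, and
the $h_{XY}$ are linear forms in the $a_{ij}$.

Let $\id\in\cU_d$ be the source. For $1\le k\le d$, put the basis of $\cU_{d-k}$ on level $k$.
Label the edge $X\to Y$ by $h_{XY}$. By induction on $s$, the sum over the paths from a vertex
$X\in\cU_s$ to the sink equals $\langle X\rangle$ in $\cB_E$. At the source this is $e_d(A)$. \qed

\section{$\bq$-right-quantum matrices}\label{s:q}

\begin{proof}[Proof of Lemma~\ref{l:qsys}]
In the notation of \S\ref{ss:qRQ}, we have $\partial_j\ep_I=0$ for $j\notin I$, and
\[
\partial_j\ep_I=\prod_{i\in I,\ i<j}\big(-q_{ij}^{-1}\big)\cdot\ep_{I\setminus\{j\}}
\qquad\text{for } j\in I.
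\]
For $h\in[n]$, put $G_h\ep_I=\ep_{I\cup\{h\}}$ if $h$ is smaller than all elements of $I$, and
$G_h\ep_I=0$ otherwise. Then $G_h\partial_h$ is the coordinate projection onto the span of the
$\ep_I$ with $\min I=h$. For $s\ge2$, evaluation on the basis of $E^{s-1}$ gives
\begin{equation}\label{eq:G}
\partial_jG_h=
\begin{cases}
0&\text{if } j<h,\\
\sum_{h<h'\le n-s+2}G_{h'}\partial_{h'}&\text{if } j=h,\\
-q_{hj}^{-1}\,G_h\partial_j&\text{if } j>h.
\end{cases}
\end{equation}
In the middle case, both sides are the projection onto the span of the $\ep_I$ with $\min I>h$.

Let $\cU_0=\cc$, and let $\cU_n$ be spanned by $G_1\partial_1=\id$. For $1\le s\le n-1$, let $\cU_s$
be spanned by
\[
G_h\partial_c\quad(1\le h\le n-s,\ \ h<c\le n)\qquad\text{and}\qquad
G_h\partial_h\quad(2\le h\le n-s+1).
\]
Every spanning operator of $\cU_s$, $1\le s\le n$, has $h\le n-s+1$. For such $h$ and $s\ge2$,
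formula \eqref{eq:G} shows that $\partial_jG_h\in\cU_{s-1}$. For $s=1$, the operator
$\partial_jG_h$ is a scalar. So this is a Laplace system. Finally,
\[
\sum_{k=1}^{n-1}\dim\cU_{n-k}\ \le\ \sum_{k=1}^{n-1}\sum_{h=1}^k(n-h+1)\ =\
\sum_{m=1}^{n-1}m(m+1)\ =\ \frac{n^3-n}{3}.\qedhere
\]
\end{proof}

\begin{ex}
For $n=2$, equations \eqref{eq:laplace} and \eqref{eq:G} give
\[
\langle G_1\partial_1\rangle=a_{11}\langle G_2\partial_2\rangle-q_{12}^{-1}a_{12}\langle G_1\partial_2\rangle
=a_{11}a_{22}-q_{12}^{-1}a_{12}a_{21}.
\]
In general, $G_h\partial_c$ plays the role of an open clow with head $h$ and current vertex $c$
in \cite{MV97,PS26}.
\end{ex}

\section{Hecke symmetries}\label{s:hecke}

Throughout this section $E=\im(1+R)$, so that $E_k=\im(1+R_k)$. By \eqref{eq:Hecke}, the operator
$R_k$ acts on $E_k$ as the scalar $t$.

\subsection{Shuffles}
For a reduced word $\pi=s_{k_1}\cdots s_{k_m}$, put $R_\pi=R_{k_1}\cdots R_{k_m}$. By the braid
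relation, this depends only on $\pi$. An \emph{$(a,b)$-shuffle} is a permutation $\pi\in S_{a+b}$
that increases on each of the two blocks $\{1,\dots,a\}$ and $\{a+1,\dots,a+b\}$. Let $\Sh_{a,b}$ be
the sum of $R_\pi$ over all $(a,b)$-shuffles.

\begin{lemma}\label{l:shuffle}
For every value of $t$, the following hold.
\begin{enumerate}
\item $\Sh_{a,b}$ acts on $E^{a+b}$ as the scalar $\gauss{a+b}{a}$.
\item $\Sh_{a,b}(E^a\otimes E^b)\subseteq E^{a+b}$.
\item $R_1\cdots R_a(E^a\otimes V)\subseteq V\otimes E^a$.
\item For $a,b\ge1$, we have
$\Sh_{a,b}=1\otimes\Sh_{a-1,b}+(1\otimes\Sh_{a,b-1})\,R_1\cdots R_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $R_\pi$ acts on $E^{a+b}$ as $t^{\inv(\pi)}$. The sum of these powers over all
shuffles is the Gaussian binomial coefficient.

(2) Fix $k$. We show that the image lies in $E_k$. If $\pi^{-1}(k)$ and $\pi^{-1}(k+1)$ lie in
different blocks, then $s_k\pi$ is also a shuffle. Such shuffles come in pairs, and each pair
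contributes $(1+R_k)R_\pi$, where $\pi$ is its shorter member. The image of this operator lies in $E_k$.

Otherwise, $\pi(x)=k$ and $\pi(x+1)=k+1$ for some $x\ne a$. Then $s_k\pi=\pi s_x$ has one more
inversion than $\pi$. Hence $(1+R_k)R_\pi=R_\pi(1+R_x)$, and so $R_\pi E_x\subseteq E_k$. Since
$E^a\otimes E^b\subseteq E_x$, the claim follows.

(3) Apply the preceding paragraph to the $(a,1)$-shuffle $s_1\cdots s_a$, with $k=x+1$ and $1\le x<a$.

(4) Every shuffle has $\pi(1)=1$ or $\pi(a+1)=1$. In the first case, $\pi=1\times\pi'$ for an
$(a-1,b)$-shuffle $\pi'$. In the second, $\pi=(1\times\pi')\,s_1\cdots s_a$ for an $(a,b-1)$-shuffle
$\pi'$, and $\inv(\pi)=\inv(\pi')+a$. In both cases the correspondence $\pi\mapsto\pi'$ is a bijection.
\end{proof}

For $\beta\in E^a$, part (2) allows us to define the \emph{creation operator}
\[
\psi_\beta:E^b\to E^{a+b},\qquad\psi_\beta(\eta)=\Sh_{a,b}(\beta\otimes\eta).
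\]
For $a=0$ this is multiplication by the scalar $\beta$. For $a\ge1$, use part (3) to write
$R_1\cdots R_a(\beta\otimes v_k)=\sum_jv_j\otimes\beta_{jk}$ with $\beta_{jk}\in E^a$. Applying part (4)
to $\beta\otimes\eta=\sum_k\beta\otimes v_k\otimes\partial_k\eta$ gives the Leibniz rule
\begin{equation}\label{eq:leibniz}
\partial_j\,\psi_\beta=\psi_{\partial_j\beta}+\sum_k\psi_{\beta_{jk}}\,\partial_k .
\end{equation}
The rule also holds on $E^0$, where the last sum is zero.

\subsection{Proof of Lemma~\ref{l:hsys}}
Let $\cU_0=\cc$. For $s\ge1$, let $\cU_s\subseteq\End(E^s)$ be spanned by the operators
\begin{equation}\label{eq:states}
\psi_\beta\,\partial_{i_1}\cdots\partial_{i_a},\qquad
1\le a\le\min(r,s),\quad\beta\in E^a,\quad i_1,\dots,i_a\in[N].
\end{equation}
These are linear in $\beta$, so $\dim\cU_s\le N^2+\dots+N^{2r}$.

We first show that $\id\in\cU_s$ for all $1\le s\le d$. Choose $a$ as in the hypothesis, and let $P$ be
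any linear projection of $V^{\otimes a}$ onto $E^a$. Every $\eta\in E^s$ lies in $E^a\otimes E^{s-a}$, so
\[
\eta=\sum_{\mu\in[N]^a}P(v_\mu)\otimes\partial_{\mu_a}\cdots\partial_{\mu_1}\eta .
\]
Applying $\Sh_{a,s-a}$ and using Lemma~\ref{l:shuffle}(1), we get
\[
\gauss{s}{a}\,\id=\sum_{\mu\in[N]^a}\psi_{P(v_\mu)}\,\partial_{\mu_a}\cdots\partial_{\mu_1}\ \in\ \cU_s .
\]
The scalar on the left is nonzero, which proves the claim.

Now write the operator \eqref{eq:states} as $G\partial_{i_a}$, where
$G=\psi_\beta\,\partial_{i_1}\cdots\partial_{i_{a-1}}$ maps $E^{s-1}$ to $E^s$. By \eqref{eq:leibniz},
\[
\partial_jG=\psi_{\partial_j\beta}\,\partial_{i_1}\cdots\partial_{i_{a-1}}
+\sum_k\psi_{\beta_{jk}}\,\partial_k\,\partial_{i_1}\cdots\partial_{i_{a-1}} .
\]
The first term has the form \eqref{eq:states} on $E^{s-1}$ if $a\ge2$, and is a scalar if $a=1$. The
other terms have the form \eqref{eq:states} on $E^{s-1}$ if $a<s$, and vanish if $a=s$. Since
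$\id\in\cU_{s-1}$, we conclude that $\partial_jG\in\cU_{s-1}$. \qed

\section{Lower bounds}\label{s:lower}

\subsection{Proof of Theorem~\ref{t:rank}(1)}
We use the notation of \S\ref{ss:qRQ}. For $\xi,\eta\in V^{\otimes n}$, define a linear functional on the
degree $n$ part of $\cF$ by
\[
\phi_{\xi,\eta}(a_{\lambda,\mu})=\xi_\lambda\,\eta_\mu .
\]
The degree $n$ part of the ideal of relations is spanned by the products
$a_{\lambda',\mu'}\,r\,a_{\lambda'',\mu''}$, where $r$ is the left side of \eqref{eq:rel}. Suppose that $r$
occupies positions $s$ and $s+1$. The value of $\phi_{\xi,\eta}$ on this product is
\[
\Big(\sum_{b,c}y_{bc}\,\xi_{\lambda'bc\lambda''}\Big)\Big(\sum_{b,c}x_{bc}\,\eta_{\mu'bc\mu''}\Big).
\]
The first factor vanishes if $\xi\in E_s$, and the second vanishes if $\eta\in E_s^\perp$. Therefore
$\phi_{\xi,\eta}$ is well defined modulo the relations, provided that one of these two conditions holds for
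each $s$.

Fix $i<j$ and a level $k$ with $1\le k<n$. For words $u\in[n]^{k-1}$ and $w\in[n]^{n-k-1}$, take
\[
\xi=\ep_{[k]}\otimes\ep_{[n]\setminus[k]}\qquad\text{and}\qquad
\eta(u,w)=v_{uijw}+q_{ij}\,v_{ujiw}.
\]
Then $\xi\in E_s$ for all $s\ne k$, and $\eta(u,w)\in E_k^\perp$. So the matrix
$\Phi[u,w]=\phi_{\xi,\eta(u,w)}(f_g)$ can be evaluated on any representative of $f_g$ in $\cF$. We do this
for two representatives.

First, use the definition of $f_g$. The entry $\Phi[u,w]$ is zero unless $uijw$ is a permutation. In that
case, since $\xi_{12\dots n}=1$ and $\sgn_\bq(ujiw)=-q_{ij}^{-1}\sgn_\bq(uijw)$, we have
\[
\Phi[u,w]=\sgn_\bq(uijw)\,\big(g(uijw)-g(ujiw)\big).
\]
Thus the nonzero part of $\Phi$ is block diagonal, with one block for each set $K$ of letters of $u$. Within
a block, $\sgn_\bq(uijw)$ is a nonzero constant times $\sgn_\bq(u)\sgn_\bq(w)$. So the block is
$\Delta_{K,i,j}$ with rescaled rows and columns, and
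\[
\rank\Phi=\sum_{|K|=k-1}\rank\Delta_{K,i,j}.
\]

Second, use an ABP for $f_g$, with $m_k$ vertices on level $k$. Its output is $\sum_{z=1}^{m_k}F_zF'_z$,
where $F_z,F_z'\in\cF$ have degrees $k$ and $n-k$. For a word $\mu$ of length $k$, let $F_z[\mu]$ be the sum
over $\lambda$ of $(\ep_{[k]})_\lambda$ times the coefficient of $a_{\lambda,\mu}$ in $F_z$. Define $F'_z[\mu]$
in the same way, using $\ep_{[n]\setminus[k]}$. Then
\[
\Phi[u,w]=\sum_{z=1}^{m_k}\Big(F_z[ui]\,F'_z[jw]+q_{ij}\,F_z[uj]\,F'_z[iw]\Big),
\]
so $\rank\Phi\le2m_k$. Summing over $k$ gives $\rho_{ij}(g)\le2L(f_g)$. The second inequality in the theorem
holds because there are fewer than $n^2/2$ pairs $i<j$. \qed

\subsection{Proof of Corollary~\ref{c:dich}}
The upper bound follows from Lemmas~\ref{l:laplace} and~\ref{l:qsys}. Suppose now that $p_{ij}\ne q_{ij}$ for
some $i<j$. We have $\Cdet_\bp(A)=f_g$ with $g=\sgn_\bp/\sgn_\bq$. This function never vanishes, and
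$g(ujiw)=(q_{ij}/p_{ij})\,g(uijw)$. Hence all $2^{n-2}$ matrices $\Delta_{K,i,j}$ are nonzero, and
Theorem~\ref{t:rank}(1) applies. \qed

\subsection{Proof of Corollary~\ref{c:imm}}
Write $\chi=\chi^\lambda$, so that $\Imm_\lambda(A)=f_g$ with $g=\sgn\cdot\chi$. We first find a permutation
$\pi$ with at most one fixed point, and a transposition $\tau=(x\ y)$, such that
\begin{equation}\label{eq:chi}
\chi(\pi)+\chi(\pi\tau)\ne0 .
\end{equation}
We use the Murnaghan--Nakayama rule \cite[\S7.17]{Sta99}. It states that $\chi(\pi)$ is the signed count of
the ways to remove successively from $\lambda$ border strips whose sizes are the cycle lengths of $\pi$. A strip
with $b+1$ rows contributes the sign $(-1)^b$.

Suppose that $\lambda$ has $r\ge2$ boxes on the main diagonal, with hook lengths $h_1>\dots>h_r$. Let $\pi$ have
cycle type $(h_1,\dots,h_r)$, and let $x,y$ lie in different cycles. At each step the entire rim must be removed,
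so $\chi(\pi)=\pm1$. The permutation $\pi\tau$ has only $r-1$ cycles, and a border strip contains at most one
diagonal box. Hence $\chi(\pi\tau)=0$.

Otherwise, $\lambda=(n-b,1^b)$ with $0\le b\le n-2$. Let $\pi$ be an $n$-cycle and let $y=\pi(x)$, so that
$\pi\tau$ has cycle type $(n-1,1)$. Then $\chi(\pi)=(-1)^b$, while $\chi(\pi\tau)$ equals $1$ for $b=0$ and
equals $0$ for $b>0$. This proves \eqref{eq:chi}.

Put $m=\lfloor n/4\rfloor$ and $X=\{x,y,\pi(x),\pi(y)\}$. A cycle of length $c\ge2$ contains at least $c/3$
disjoint pairs $\{z,\pi(z)\}$. Hence there are at least $(n-1)/3-4\ge m$ disjoint pairs that do not meet $X$.
So there is an $m$-element set $Z$ for which $Z$, $\pi(Z)$ and $X$ are pairwise disjoint.

Fix an injection $X\to\{m+1,\dots,m+4\}$ with $x\mapsto m+1$ and $y\mapsto m+2$. For each $m$-element set
$K\subseteq\{m+5,\dots,n\}$, extend it to a permutation $\theta$ with $\theta(Z)=[m]$ and $\theta(\pi(Z))=K$. Let
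$\sigma=\theta\pi\theta^{-1}$. The first $m$ letters of $\sigma$ form the set $K$. The next two letters form a pair
$\{i,j\}$, $i<j$, that does not depend on $K$. Exchanging these two letters gives $\theta\pi\tau\theta^{-1}$, which
has the opposite sign. By \eqref{eq:chi}, we get $\Delta_{K,i,j}\ne0$. Therefore
\[
\rho_{ij}(g)\ge\binom{n-m-4}{m}\ge\binom{2m}{m}\ge2^m,
\]
and Theorem~\ref{t:rank}(1) completes the proof. \qed

\section{Weighted determinants}\label{s:upper}

\subsection{Proof of Flip Lemma~\ref{l:flip}}
Let $\alpha=\log_23$. We use induction on $n$, taking $\cC=\cS$ for $n=0$. For $n\ge1$, put
\[
\cS_0=\{K\subseteq[n-1]:K\in\cS\}\qquad\text{and}\qquad
\cS_1=\{K\subseteq[n-1]:K\cup\{n\}\in\cS\}.
\]
Taking complements in $[n]$ reverses chains, preserves flips, and exchanges the sizes of $\cS_0$ and $\cS_1$. So we
may assume that $|\cS_0|\le|\cS_1|$. Let $\cC_0$ and $\cC_1$ be the families given by induction for $\cS_0$ and
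$\cS_1$, and define
\[
\cC=\cC_0\,\cup\,\big\{K\cup\{n\}:K\in\cC_0\cup\cC_1\big\}\ \supseteq\ \cS .
\]
The function $2x^\alpha+(1-x)^\alpha$ is convex and equals $1$ at both $x=0$ and $x=\frac12$. So it is at most $1$
between these points, and
\[
|\cC|\le2|\cS_0|^\alpha+|\cS_1|^\alpha\le|\cS|^\alpha .
\]

Take two chains from $J$ to $J'$ that avoid $\cC$. If $n\notin J'$, apply the inductive hypothesis for $\cS_0$. If
$n\in J$, apply it for $\cS_1$.

In the remaining case, the letter $n$ occurs in both chains. In each chain, move it to the end, one flip at a time.
Every newly visited set has the form $K\subseteq[n-1]$, where $K\cup\{n\}$ is visited by the original chain. By the
definition of $\cC$, we have $K\notin\cC_0$. Thus all chains along the way avoid $\cC$, and hence avoid $\cS$.
We arrive at two chains from $J$ to $J'\setminus\{n\}$ that avoid $\cC_0$, each followed by the letter $n$. These are
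connected as required, by the inductive hypothesis for $\cS_0$. \qed

\subsection{Proof of Memory Lemma~\ref{l:memory}}
A chain $\gamma$ from $J$ to $J'$ defines a linear map
\[
T_\gamma:\cH_J\to\cH_{J'},\qquad(T_\gamma h)(w)=h(\gamma w).
\]
We have $T_\gamma g_u=g_{u\gamma}$ and $T_{\gamma\gamma'}=T_{\gamma'}T_\gamma$. By \eqref{eq:Delta},
\begin{equation}\label{eq:rowspace}
(T_{ij}-T_{ji})\,\cH_K=\text{the row space of }\Delta_{K,i,j}\ \subseteq\ \cH_{K\cup\{i,j\}} .
\end{equation}
Choose a basis of each of these row spaces. Call all these basis vectors, together with $g\in\cH_\varnothing$, the
\emph{generators}. There are $1+\rho(g)$ of them, and each generator $b$ comes with a set $J_b$ such that
$b\in\cH_{J_b}$.

Fix $J$. For each generator with $J_b\subseteq J$, choose one chain $\gamma_b$ from $J_b$ to $J$. Let $\cH'$ be the span
of the vectors $T_{\gamma_b}b$, so that $\dim\cH'\le1+\rho(g)$. We claim that $T_\gamma b\in\cH'$ for every such
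generator $b$ and \emph{every} chain $\gamma$ from $J_b$ to $J$. For $b=g$, the claim gives $\cH_J\subseteq\cH'$, as desired.

We prove the claim by downward induction on $|J_b|$. It is trivial when $J_b=J$. A flip from
$\gamma'\,ij\,\gamma''$ to $\gamma'\,ji\,\gamma''$ changes $T_\gamma b$ by
\[
\pm\,T_{\gamma''}\,(T_{ij}-T_{ji})\,T_{\gamma'}\,b .
\]
By \eqref{eq:rowspace}, the vector $(T_{ij}-T_{ji})T_{\gamma'}b$ is a combination of generators whose sets strictly
contain $J_b$. So the change lies in $\cH'$, by induction. Since $\gamma$ is connected to $\gamma_b$ by flips, the claim
follows. \qed

\subsection{Proof of Theorem~\ref{t:rank}(2)}
We may assume that $g\ne0$. Write $\rho=\rho(g)$. Let $\cS$ be the family of sets $K$ such that $\Delta_{K,i,j}\ne0$ for
some $i<j$. Then $|\cS|\le\rho$. Let $\cC$ be given by Lemma~\ref{l:flip}. Define the \emph{stations} to be
$\varnothing$, $[n]$, the members of $\cC$, and all sets that differ from a member of $\cC$ in one element. The number $M$
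of stations satisfies
\begin{equation}\label{eq:M}
M\le(n+1)\,\rho^{\log_23}+2 .
\end{equation}
A chain between stations $J\subsetneq J'$ is \emph{direct} if it visits no other station.

\smallskip
\noindent\emph{Step 1: all direct chains from $J$ to $J'$ define the same map $T_\gamma$.}
If $|J'\setminus J|=1$, there is only one chain. Otherwise, the interior sets of a direct chain are not stations, so they are
not in $\cC$. Its endpoints differ in one element from interior sets, so they are not in $\cC$ either. By
Lemma~\ref{l:flip}, any two direct chains are then connected by flips through chains that avoid $\cS$. Each such flip exchanges
letters $i,j$ that follow a set $K\notin\cS$. By \eqref{eq:rowspace}, we have $T_{ij}=T_{ji}$ on $\cH_K$, so the flip does not
change $T_\gamma$.

Denote the common map by $T(J,J')$. If there is no direct chain, put $T(J,J')=0$.

\smallskip
\noindent\emph{Step 2: the sum over direct chains has a small ABP.}
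Give the step from a set $K$ to $K\cup\{j\}$ the weight
\[
(-q)^{-|\{i\in K:\ i>j\}|}\;a_{|K|+1,\,j},
\]
and give a chain the ordered product of the weights of its steps. The weight of a permutation $\sigma$ is then
$\sgn_\bq(\sigma)\,a_{1\sigma_1}\cdots a_{n\sigma_n}$.

For stations $J\subsetneq J'$, let $D(J,J')$ be the total weight of all chains from $J$ to $J'$, and let $D^\circ(J,J')$ be the
total weight of the direct ones. Up to a power of $-q$, the element $D(J,J')$ is the $q$-Cayley determinant of the submatrix with
rows $|J|+1,\dots,|J'|$ and columns $J'\setminus J$. Since all $q_{ij}$ are equal, this submatrix is again $q$-RQ. By
Lemmas~\ref{l:laplace} and~\ref{l:qsys}, the element $D(J,J')$ has an ABP of size $O(n^3)$.

Cutting a chain at the first station after $J$ gives
\[
D(J,J')=D^\circ(J,J')+\sum_{J\subsetneq K\subsetneq J'}D^\circ(J,K)\,D(K,J'),
\]
where $K$ runs over stations. Solving this triangular system, we obtain
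\[
-D^\circ(J,J')=\sum_{J=J_0\subsetneq\dots\subsetneq J_k=J'}
\big(-D(J_0,J_1)\big)\cdots\big(-D(J_{k-1},J_k)\big),
\]
where the sum is over sequences of stations of any length $k\ge1$. To compute it, take one vertex for each station $K$ with
$J\subseteq K\subseteq J'$, placed on level $|K|-|J|$. Join each pair $K\subsetneq K'$ by its own copy of the ABP for $-D(K,K')$.
This shows that $D^\circ(J,J')$ has an ABP of size $O(M^2n^3)$.

\smallskip
\noindent\emph{Step 3: assembling the program.}
Every permutation $\sigma$ splits uniquely into direct chains. Also $g(\sigma)=T_\sigma g$, an element of $\cH_{[n]}=\cc$. By Step~1,
\[
f_g=\sum_{\varnothing=J_0\subsetneq\dots\subsetneq J_k=[n]}
\big(T(J_{k-1},J_k)\cdots T(J_0,J_1)\,g\big)\cdot D^\circ(J_0,J_1)\cdots D^\circ(J_{k-1},J_k),
\]
where the sum is again over sequences of stations. Choose a basis of $\cH_J$ for each station $J$, using $g$ for $\cH_\varnothing$ and
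$1$ for $\cH_{[n]}$. Take one vertex $(J,b)$ on level $|J|$ for each basis vector $b$ of $\cH_J$. By Lemma~\ref{l:memory}, there are at
most $M(1+\rho)$ such vertices.

Whenever $J\subsetneq J'$, join $(J,b)$ to $(J',b')$ by a copy of the ABP for $D^\circ(J,J')$, multiplied by the coefficient of $b'$ in
$T(J,J')\,b$. By the last formula, the resulting ABP computes $f_g$. Its size is $O\big(M^4(1+\rho)^2n^3\big)$. By \eqref{eq:M} and the
inequality $4\log_23+2<9$, this is $O\big(n^7(1+\rho)^9\big)$. \qed

\section{Final remarks and open problems}\label{s:final}

\subsection{}
Is $L(\Cdet_\bq)=\Theta(n^3)$ for $\bq$-RQ matrices? We could not decide this. Theorem~\ref{t:rank}(1) gives nothing here, since
$\rho=0$. When $n$ is prime, Chen and Zhao \cite{CZ26} proved that the commutative determinant is not a sum of fewer than $n$ products
of forms of lower degree. Applied to each level of an ABP, this gives $L(\Cdet)\ge n(n-1)+2$ for RQ matrices of prime size.

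\subsection{}
In Theorem~\ref{t:main}(2), the exponent grows with the order of the root of unity. We do not know whether one polynomial bound holds
for all Hecke symmetries and all $t$ at once.

\subsection{}
Pak and Soskin conjecture that their identities between the Cayley, Moore and Valiant determinants extend to all generalized
Belavin--Drinfeld triples \cite[\S10.4]{PS26}. For ordinary triples, Theorem~\ref{t:main} supplies the polynomial size programs that
such identities would be used to build. We do not prove the identities themselves. We also do not treat the remaining generalized
triples, whose $R$-matrices are dynamical.

\subsection{}
The proof of Theorem~\ref{t:rank}(2) needs equal parameters only to compute the minors $D(J,J')$. For general $\bq$, the rows and the
columns of a non-principal minor carry different parameters. If such minors have ABPs of polynomial size, then the same proof extends
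the rank criterion to all $\bq$. Whether they do is open.

\subsection{}
Our lower bounds concern ABPs in the full right-quantum algebra. They make no claim about circuits, or about quotients such as the
Cartier--Foata algebra. Corollary~\ref{c:imm} also leaves open the complexity of the quantum immanants of Okounkov and of Konvalinka
mentioned in \cite[\S10.3]{PS26}.

\end{document}
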